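\documentclass[a4paper,10pt]{article}
\usepackage{geometry,amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{definition}[theorem]{Definition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{example}[theorem]{Example}
\newtheorem{assumption}[theorem]{Assumption}

\newcommand{\hh}{\mathbb{H}}
\newcommand{\cc}{\mathbb{C}}
\newcommand{\rr}{\mathbb{R}}
\newcommand{\nn}{\mathbb{N}}
\newcommand{\dd}{\mathbb{D}}
\newcommand{\s}{\mathbb{S}}
\newcommand{\I}{\mathcal{I}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\PP}{\mathcal{P}}
\newcommand{\OO}{\Omega}
\newcommand{\ui}{\imath}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\inte}{int}

\title{\bf Quaternionic polynomial approximation\\ without axial symmetry}
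\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The known quaternionic versions of Mergelyan's theorem concern axially symmetric compact sets. This work describes all uniform limits of quaternionic polynomials on the closure $K$ of an arbitrary John domain (in particular, of an arbitrary bounded Lipschitz domain) that meets the real axis. A continuous function on $K$ is such a limit if, and only if, it extends slice regularly, with moderate growth, to the interior of the symmetric hull of $K$. A Mergelyan Theorem follows for hinged John domains whose planar shadow is a Jordan domain. An example shows that it fails if the John condition is dropped, even when the symmetric completion of the domain is a ball. Since the extensions involved may be unbounded, the problem does not reduce to Mergelyan's theorem on a slice. Our approach is to dilate the stem function and to damp it by zero-free multipliers, whose cost is proven to be bounded on average over all scales.
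\end{abstract}

\tableofcontents

\section{Introduction}

This work addresses uniform approximation by the quaternionic polynomials $\sum_{n=0}^m q^na_n$, which are the basic examples of the slice regular functions of~\cite{gentilistruppa}, on compact sets that are not symmetric with respect to the real axis.

The approximation theory of slice regular functions has so far been developed under a symmetry hypothesis. This is the case for the Runge Theorem of~\cite{runge} and for the study of Runge pairs in~\cite{bisiwinkelmann}. The problem of carrying Mergelyan's theorem over to the quaternions was taken up in~\cite{galsabadini}. That article solved it for symmetric starlike sets and for symmetric sets whose slices are closed Jordan regions, and it pointed out obstacles to a general statement. The recent Vitushkin-type theory of~\cite{capacity} also deals with symmetric sets. Meanwhile, function theory itself has moved beyond symmetry. A slice regular function need not extend to the symmetric completion of its domain~\cite{dourensabadini}, but it does extend when the domain is simple~\cite{localrepresentation} or, more generally, hinged~\cite{hinged}. To our knowledge, no Mergelyan-type theorem has been available for general domains in these classes, even with smooth boundary.

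The difficulty is not only that extensions may fail to exist. If a compact set $K$ meets a sphere $\alpha+\beta\s$ in a tiny cap, then a bound on $K$ controls only half of the components of the stem function at $\alpha+\ui\beta$, and the controlled half changes from sphere to sphere. As a consequence, a function that is continuous on $K$ may have an unbounded extension (see Example~\ref{ex:unbounded}), to which the complex theorem does not apply.

Our main result is the Approximation Theorem~\ref{thm:main}. It determines the uniform closure of the polynomials on $K=\overline\OO$ for every John domain $\OO$ meeting the real axis (see Definition~\ref{def:john}). This closure consists of the continuous functions that extend slice regularly, with moderate growth, to the interior of the \emph{symmetric hull} of $K$ (see Definition~\ref{def:hull}). No assumption is made on the topology of $\OO$ or of its slices. When the symmetric completion of $K$ has connected complement, the growth condition is automatic.

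A consequence is the Mergelyan Theorem for hinged domains (Corollary~\ref{cor:hinged}). In the symmetric case, the corresponding result of~\cite{galsabadini} needs no regularity of the boundary. Example~\ref{ex:counter} shows that, without symmetry, some regularity is indispensable. Hence Corollary~\ref{cor:hinged} does not extend to all closures of hinged domains, and we make no claim about compact sets outside the John class.

The proof starts from the classical idea of dilating in a conformal coordinate. In our setting a dilation moves points out of $K$, and we have no uniform bound for the resulting error. The new step is Proposition~\ref{prop:average}, which bounds the logarithm of the error on average over all scales. It allows us to absorb the error into zero-free multipliers, which are then removed by a duality argument based on the F.~and M.~Riesz theorem. The formula that recovers a stem function from two nearby slices comes from~\cite{extension}. Example~\ref{ex:counter} adapts a well-known obstruction from weighted polynomial approximation in the plane, a subject going back to Keldysh (see~\cite{brennan}).

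The paper is organized as follows.

Section~\ref{sec:preliminaries} fixes the notation and collects the quaternionic and complex tools we need.

Section~\ref{sec:john} studies John domains. Subsection~\ref{subsec:curves} projects John curves to the plane and estimates stem functions along them. Subsection~\ref{subsec:growth} derives the growth and the boundary behavior of stem functions.

Section~\ref{sec:damping} has two parts: Subsection~\ref{subsec:average} proves the averaging estimate and Subsection~\ref{subsec:multipliers} constructs the multipliers.

Section~\ref{sec:main} proves the Approximation Theorem and its corollaries, while Section~\ref{sec:examples} presents the two examples.

\section{Preliminaries}\label{sec:preliminaries}

\subsection{Shadows and hulls}

Let $\hh$ be the algebra of quaternions and let $\s:=\{I\in\hh\,|\,I^2=-1\}$. The complexification $\hh_\cc=\hh+\ui\hh$ is a $4$-dimensional vector space over $\cc=\rr+\ui\rr$, with conjugation $\overline{a+\ui b}=a-\ui b$ and norm $(|a|^2+|b|^2)^{1/2}$. For $I\in\s$, let $(\hh,I)$ denote $\hh$ with the complex structure given by left multiplication by $I$. The map
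\[\phi_I:\hh_\cc\to(\hh,I),\qquad a+\ui b\mapsto a+Ib\]
is complex linear and $|\phi_I(x)|^2+|\phi_{-I}(x)|^2=2|x|^2$. For $z\in\cc$ we write $z_I:=\phi_I(z)$ and we set $\cc_I:=\phi_I(\cc)$. Open Euclidean balls, in $\cc$ or in $\hh$, are denoted by $B(\cdot,\cdot)$.

The \emph{circularization} of $E\subseteq\cc$ is $\OO_E:=\{z_I\,|\,z\in E,I\in\s\}$; sets of this form are called \emph{symmetric}. The \emph{shadow} of $T\subseteq\hh$ is the set of all $z\in\cc$ such that $z_I\in T$ for some $I\in\s$. It is preserved by conjugation, and its circularization is the \emph{symmetric completion} $\widetilde T$ of $T$.

\begin{definition}\label{def:hull}
Let $K\subset\hh$ be compact, with shadow $E$, and let $X$ be the union of $E$ with the bounded components of $\cc\setminus E$. The \emph{symmetric hull} of $K$ is $\widehat K:=\OO_X$. We also set $K^*:=\{(z,I)\in\cc\times\s\,|\,z_I\in K\}$.
\end{definition}

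We remark that $X=E$ if, and only if, $\hh\setminus\widetilde K$ is connected. Moreover, $\inte\widehat K=\OO_{\inte X}$ and $\dist(z_I,\partial\widehat K)=\dist(z,\partial X)$.

\subsection{Slice regular functions}

A function $f$ from a domain $\OO\subseteq\hh$ to $\hh$ is \emph{slice regular} if, for each $I\in\s$, the map $z\mapsto f(z_I)$ is holomorphic with values in $(\hh,I)$. A \emph{slice domain} is a domain that meets $\rr$ and has connected intersection with each $\cc_I$. A \emph{stem function} on a set $D\subseteq\cc$ preserved by conjugation is a map $F:D\to\hh_\cc$ with $F(\bar z)=\overline{F(z)}$. It induces the function $\I(F):\OO_D\to\hh$, $z_I\mapsto\phi_I(F(z))$. For instance, $\sum z^na_n$ with $a_n\in\hh$ induces the \emph{polynomial} $\sum q^na_n$. We will use the next two results.

\begin{theorem}[\cite{extension,ghiloniperotti}]\label{thm:stem}
The slice regular functions on a symmetric slice domain $\OO_D$ are exactly the functions induced by holomorphic stem functions on $D$.
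\end{theorem}

\begin{theorem}[{\cite[\S5.2 and \S6.2]{hinged}}]\label{thm:hinged}
Every slice regular function on a hinged domain $\OO$ extends to a slice regular function on $\widetilde\OO$. The class of hinged domains includes all simple slice domains, as well as all slice domains whose intersection with each sphere $\alpha+\beta\s$ is connected.
\end{theorem}

We will not need the definition of hinged domain, except for the fact that such a domain meets $\rr$.

If $K$ is the closure of a bounded domain $\OO$, we denote by $\A(K)$ the space of continuous functions $K\to\hh$ that are slice regular in $\OO$, with the supremum norm $\Vert\cdot\Vert_K$. The closure of the polynomials in $\A(K)$ is denoted by $\PP(K)$.

\subsection{Estimates in the unit disk}

Let $\dd$ be the unit disk, $\rho$ its hyperbolic distance (of curvature $-1$), $\sigma$ the hyperbolic area and $\Delta(w,R)$ the hyperbolic disk of center $w$ and radius $R$. We write points of $\dd$ as $w=(1-y)e^{\ui\theta}$, so that $y=y(w)=1-|w|$. Given $R>0$, we let $\M g(w)$ denote the mean value of $g$, with respect to $\sigma$, over the annulus $\{w'\,|\,2R<\rho(w,w')<3R\}$.

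\begin{lemma}\label{lem:disk}
Let $R>\varepsilon>0$. There exist $\vartheta,\eta\in(0,1)$ and $C>0$ with the following properties, for every $w\in\dd$ and every hyperbolic disk $\Delta'\subseteq\Delta(w,R)$ of radius $\varepsilon$.
\begin{enumerate}
\item If $U$ is a vector-valued holomorphic function on $\dd$, with $|U|\leq m_1$ in $\Delta'$ and $|U|\leq m_2$ in $\Delta(w,R)$, then $|U(w)|\leq m_1^\vartheta m_2^{1-\vartheta}$.
\item If $u\geq0$ is continuous and subharmonic in $\dd$, then $u\leq C\,\M u(w)$ in $\Delta(w,R)$. If, moreover, $u$ vanishes in $\Delta'$, then $u(w)\leq(1-\eta)\M u(w)$.
\end{enumerate}
\end{lemma}

\begin{proof}
We may assume $w=0$. Then $\Delta'$ takes up at least a fixed fraction $\vartheta$ of the Euclidean area of $\Delta(0,R)$, and point {\it 1.} follows from the sub-mean value property of $\log|U|$.

For $r\in(2R,3R)$, let $H$ be the Poisson integral of $u$ on $\partial\Delta(0,r)$. Harnack's inequality gives $C^{-1}H(0)\leq H\leq CH(0)$ in $\Delta(0,R)$, whence $u\leq CH(0)$ there. If $u=0$ in $\Delta'$, then the nonnegative superharmonic function $H-u$ is at least $C^{-1}H(0)$ in $\Delta'$. Thus $H(0)-u(0)\geq\vartheta C^{-1}H(0)$. Averaging over $r$ proves point {\it 2.}
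\end{proof}

We also recall \emph{Beurling's estimate}~\cite[\S III.9]{garnettmarshall}: if a curve joins $0$ to $\partial\dd$, then the harmonic measure of $\partial\dd$ at $w$, in the complement of the curve in $\dd$, is at most $C|w|^{1/2}$ for an absolute constant $C$. For Mergelyan's theorem, the F.~and M.~Riesz theorem and the Hardy spaces $H^1,H^\infty$, we refer to~\cite{rudin}.

\section{John domains and their shadows}\label{sec:john}

\subsection{Shadow curves}\label{subsec:curves}

\begin{definition}[\cite{martiosarvas}]\label{def:john}
A bounded domain $\OO\subset\hh$ is a \emph{John domain} if there exist $q_0\in\OO$ and $c\in(0,1)$ such that every $q\in\OO$ is joined to $q_0$ by a curve $\gamma$, parametrized by arc length, with $\gamma(0)=q$ and $B(\gamma(s),cs)\subseteq\OO$ for all $s$.
\end{definition}

Bounded Lipschitz domains are John domains, and so are many domains with fractal boundary. Any point of $\OO$ can play the role of $q_0$, at the cost of decreasing $c$.

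\begin{assumption}\label{ass:john}
Throughout Sections~\ref{sec:john} and~\ref{sec:damping}, $\OO$ is a John domain meeting $\rr$, the point $q_0$ is real and $K:=\overline\OO$. The shadows of $\OO$ and $K$ are denoted by $D$ and $E$. The set $X$ is as in Definition~\ref{def:hull}, $G:=\inte X$ and $d(z):=\dist(z,\partial X)$.
\end{assumption}

The set $D$ is open and connected, and $E$ is its closure. Let us fix a number $L$ larger than the diameter of $E$ and than the lengths of all the curves in Definition~\ref{def:john}. We extend these curves to $[0,L]$ by the constant $q_0$, decrease $c$ if necessary and apply the Arzel\`a--Ascoli theorem. We find, for every $q\in K$, a $1$-Lipschitz curve $\gamma:[0,L]\to K$ from $q$ to $q_0$ with $B(\gamma(s),cs)\subseteq\OO$.

Given $(z,I)\in K^*$, take such a curve for $q=z_I$ and write $\gamma(s)=\beta(s)_{J(s)}$, where $J(s)\in\s$ and $\beta$ stays in one closed half-plane, upper or lower, that includes $z$. We call $\beta$ a \emph{shadow curve} of $(z,I)$. It is $1$-Lipschitz, it joins $z$ to $q_0$ and $B(\beta(s),cs)\subseteq D$.

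In this section, $C$ denotes positive constants depending only on $\OO$, unless otherwise stated. The next lemma shows that the component $\phi_I\circ F$ of a stem function is well behaved along a shadow curve of $(z,I)$, although $F$ itself may not be.

\begin{lemma}\label{lem:curve}
Let $f:K\to\hh$ be continuous, with modulus of continuity $\omega$, and let $f=\I(F)$ in $\OO$ for a stem function $F$. If $\beta$ is a shadow curve of $(z,I)\in K^*$, then for all $s\in(0,L]$ and all $\zeta\in B(\beta(s),cs/2)$,
\[|F(\zeta)|\leq C\Vert f\Vert_K/s,\qquad|\phi_I(F(\zeta))-f(z_I)|\leq C\omega(2s)\,.\]
\end{lemma}

\begin{proof}
Set $J:=J(s)$, $r:=|\im\zeta|$ and $F(\zeta)=a+\ui b$. We have $B(\zeta_J,cs/2)\subseteq\OO$. If $r=0$, then $b=0$. Otherwise, we pick $J'\in\s$ with $|J-J'|=\min\{2,cs/(4r)\}$. Then $\zeta_{J'}\in\OO$ and $(J-J')b=f(\zeta_J)-f(\zeta_{J'})$. In either case,
\[|b|\leq\omega(s)\max\{1/2,\,4r/(cs)\}\,.\]
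Since $a=f(\zeta_J)-Jb$ and $\omega\leq2\Vert f\Vert_K$, the first inequality follows.

Both $\zeta_I$ and $\zeta_J$ lie within distance $3s/2$ from $z_I$, whence $r|I-J|\leq3s$. As $|I-J|\leq2$, we get $|I-J||b|\leq12\,\omega(s)/c$. The second inequality now follows from $\phi_I(F(\zeta))=f(\zeta_J)+(I-J)b$.
\end{proof}

\begin{lemma}\label{lem:jordan}
The set $G$ is a Jordan domain including $D$, and $X$ is its closure.
\end{lemma}

\begin{proof}
Fix $s\in(0,L]$. Finitely many of the disks $B(\beta(s),cs)\subseteq D$ cover the points $\beta(s)$ of all shadow curves $\beta$. To each of these disks we attach all arcs $\beta([0,s])$ ending in it. This expresses $E$ as a finite union of connected sets of diameter at most $4s$. Since $s$ is arbitrary, $E$ is a locally connected continuum.

By Torhorst's theorem~\cite[Chapter VI]{whyburn}, each complementary component of a locally connected plane continuum is bounded by a locally connected continuum. This applies first to $\partial X$ and then to $\partial G_1$, where $G_1$ is the component of $G$ that includes $D$. Hence there is a conformal map $\psi$ of $\dd$ onto $G_1$, and it extends continuously to $\overline\dd$ by~\cite[Theorem 2.1]{pommerenke}.

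Suppose $\psi$ identified two points of $\partial\dd$. The images of the corresponding radii would form a Jordan curve in $X$. Since $\cc\setminus X$ is connected and unbounded, the inside of this curve would be contained in $G$, whence in $G_1$. Then $\psi$ would be constant on an arc of $\partial\dd$, which is impossible. Thus $G_1$ is a Jordan domain. Its closure includes $E$ and has connected complement, so it equals $X$ and $G=G_1$.
\end{proof}

We fix a conformal map $\psi:\dd\to G$ with $\psi(0)=q_0$ and extend it to a homeomorphism $\overline\dd\to X$. By Koebe's theorem, the hyperbolic density of $G$ lies between $1/(2d)$ and $2/d$. In particular,
\begin{equation}\label{eq:koebe}
\left|\log d(\psi(w))-\log d(\psi(w'))\right|\leq2\rho(w,w')\,,\qquad d(\psi(w))\geq y(w)^2/C\,.
\end{equation}
For $\theta\in\rr$ and $y>0$, we set $S(\theta,y):=\{v\in\overline\dd\,|\,|v-e^{\ui\theta}|\leq2y\}$. We write $S(w):=S(\theta,y)$ when $w=(1-y)e^{\ui\theta}\in\dd$.

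\begin{lemma}\label{lem:geodesic}
There exist $R\geq2$ and $\varepsilon\in(0,1)$, depending only on $\OO$, with the following properties. Let $\beta$ be a shadow curve of $(z,I)\in K^*$ and let $v:=\psi^{-1}(z)$.
\begin{enumerate}
\item For $s>0$ in $[d(z),L]$, the curve $\psi^{-1}(\beta(s))$, parametrized by $\log s$, is a Lipschitz quasi-geodesic with uniform constants. It lies at hyperbolic Hausdorff distance at most $C$ from the segment $[0,v]\cap\dd$.
\item If $w\in\dd$ and $v\in S(w)$, then there exists $s\in(0,L]$, with $C^{-1}\leq s/d(\psi(w))\leq C$, such that $\psi^{-1}(B(\beta(s),cs/2))\cap\Delta(w,R)$ includes a hyperbolic disk of radius $\varepsilon$.
\end{enumerate}
\end{lemma}

\begin{proof}
For $s\geq d(z)$ we have $cs\leq d(\beta(s))\leq2s$. Thus the hyperbolic speed with respect to $\log s$ is at most $2/c$. By~\eqref{eq:koebe}, the points with parameters $s_1<s_2$ are at distance at least $\frac12\log(s_2/s_1)-\frac12\log(2/c)$. Hence the curve is a quasi-geodesic. By the stability of quasi-geodesics~\cite[Theorem III.H.1.7]{bridsonhaefliger}, each of its compact subarcs is at bounded Hausdorff distance from the geodesic segment with the same endpoints.

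If $z\in\partial X$, we obtain point {\it 1.} by letting the initial parameter tend to $0$. If $z\in G$, it suffices to remark that $d(\beta(s))\geq\max\{d(z)-s,cs\}\geq c\,d(z)/2$ for $s\leq d(z)$, so that the omitted initial arc has hyperbolic length at most $4/c$.

Now let $v\in S(w)$. If $y=y(w)\geq1/4$, then $w$ is at bounded distance from $0$. Otherwise, it is at bounded distance from the point $(1-2y)v/|v|$ of $[0,v]$. By point {\it 1.}, $w$ is at bounded distance from $\psi^{-1}(\beta(s))$ for some $s\geq d(z)$. Point {\it 2.} follows from~\eqref{eq:koebe} and from $cs\leq d(\beta(s))\leq2s$.
\end{proof}

From now on, $R$ and $\varepsilon$ are fixed, and $\M,\vartheta,\eta$ refer to these values.

\subsection{Growth and boundary behavior of stem functions}\label{subsec:growth}

We first estimate polynomials on the whole of $G$, including the parts that $K$ does not cover.

\begin{proposition}\label{prop:polynomial}
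If the polynomial $p$ is induced by the stem function $P$, then $|P|\leq C\Vert p\Vert_K/d$ in $G$.
\end{proposition}

\begin{proof}
Let $m:=\sup_Gd|P|<+\infty$ and take $w=(1-y)e^{\ui\theta}\in\dd$. The point $e^{\ui\theta}$ belongs to $S(w)$ and $\psi(e^{\ui\theta})\in\partial X\subseteq E$. By Lemmas~\ref{lem:curve} and~\ref{lem:geodesic}, $|P\circ\psi|\leq C\Vert p\Vert_K/d(\psi(w))$ in a disk of radius $\varepsilon$ within $\Delta(w,R)$. By~\eqref{eq:koebe}, $|P\circ\psi|\leq Cm/d(\psi(w))$ in $\Delta(w,R)$. Lemma~\ref{lem:disk} now gives $m\leq C\Vert p\Vert_K^\vartheta\,m^{1-\vartheta}$, whence the thesis.
\end{proof}

When there are no holes to fill, the same growth is automatic for all extensions.

\begin{proposition}\label{prop:automatic}
Assume $X=E$. If $f\in\A(K)$ and $f=\I(F)$ in $\OO$ for a holomorphic stem function $F:G\to\hh_\cc$, then $d|F|$ is bounded in $G$.
\end{proposition}

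\begin{proof}
Let $\zeta\in G\subseteq E$ and $0<s\leq d(\zeta)/4$. By Lemma~\ref{lem:curve}, $B(\zeta,2s)$ includes a disk of radius $cs/2$ where $|F|\leq m/s$, with $m>0$ independent of $\zeta$ and $s$. With $\tau:=c^2/16$, the sub-mean value property of $\log|F|$ yields
\[|F(\zeta)|\leq(m/s)^\tau\Big(\max_{|\zeta'-\zeta|\leq2s}|F(\zeta')|\Big)^{1-\tau}\,.\]
Set $m':=2^{(1-\tau)/\tau}m$. If $|F(\zeta)|\geq m'/s$, it follows that $|F(\zeta')|\geq2m'/s$ at some $\zeta'$ with $|\zeta'-\zeta|\leq2s$.

Suppose $|F(\zeta_0)|\geq8m'/d(\zeta_0)$ for some $\zeta_0\in G$. Iterating with $s_n:=2^{-n}d(\zeta_0)/8$, we find points $\zeta_n$ with $|\zeta_n-\zeta_0|\leq d(\zeta_0)/2$ and $|F(\zeta_n)|\geq m'/s_n\to+\infty$. This contradicts the continuity of $F$ in $G$.
\end{proof}

\begin{assumption}\label{ass:f}
Until the end of Section~\ref{sec:damping}, we fix $f\in\A(K)$ and a holomorphic stem function $F:G\to\hh_\cc$ such that $f=\I(F)$ in $\OO$ and such that $|F|$ is bounded by a multiple of a power of $1/d$. We set $\Phi:=F\circ\psi$. Constants $C$ may now depend on $f$, too. By~\eqref{eq:koebe}, there exists $N\in\nn$ with $|\Phi(w)|\leq Cy(w)^{-N}$.
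\end{assumption}

Although $F$ need not have boundary values, $f$ still obeys the representation formula on the boundary spheres.

\begin{lemma}\label{lem:affine}
For each $z\in E$ there exists $x\in\hh_\cc$ such that $f(z_I)=\phi_I(x)$ whenever $z_I\in K$.
\end{lemma}

\begin{proof}
If $z\in G$, we can take $x=F(z)$ by continuity. Assume $z\in\partial X$, set $v:=\psi^{-1}(z)$ and use the coordinate $\zeta=1-\bar vw$, which has positive real part in $\dd$. For $t>0$, define
\[k_t(\zeta):=\frac{d}{d\zeta}\Big(\frac{\zeta}{\zeta+t}\Big)^{N+1}=\frac{(N+1)\,t\,\zeta^N}{(\zeta+t)^{N+2}}\,,\qquad x_t:=\int_0^1k_t(\zeta)\,\Phi(v(1-\zeta))\,d\zeta\,.\]
Let $z_I\in K$ and let $\mathcal C$ be a shadow curve of $(z,I)$, read in the coordinate $\zeta$. By Lemma~\ref{lem:geodesic}, $\mathcal C$ joins $0$ to $1$ within a bounded hyperbolic neighborhood of $(0,1]$. In that neighborhood $|\zeta|\leq Cy$, so the integrand is bounded for each $t$. By Cauchy's theorem, we may compute $x_t$ by integrating along $\mathcal C$.

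Since $\mathcal C$ is a Lipschitz quasi-geodesic, its portion in $\{r\leq|\zeta|\leq2r\}$ has Euclidean length at most $Cr$. Also, $|k_t(\zeta)|\leq Ct|\zeta|^N(|\zeta|+t)^{-N-2}$. Summing over dyadic $r$, we get $\int_{\mathcal C}|k_t|\,|d\zeta|\leq C$ for all $t$. As $t\to0$, the kernel $k_t$ tends to $0$ uniformly away from $\zeta=0$, while $\int_{\mathcal C}k_t\,d\zeta=(1+t)^{-N-1}\to1$. By Lemma~\ref{lem:curve}, $\phi_I\circ\Phi$ tends to $f(z_I)$ as $\zeta\to0$ along $\mathcal C$. Since $\phi_I$ is complex linear, we conclude that $\phi_I(x_t)\to f(z_I)$.

The vectors $x_t$ do not depend on $I$. The functions $I\mapsto\phi_I(x)$ on $\{I\,|\,z_I\in K\}$ form a finite-dimensional space, which is closed under pointwise limits. The thesis follows.
\end{proof}

\section{Damped dilations}\label{sec:damping}

This section compares $f$ with the dilated functions $\Phi((1-t)\,\cdot)$.

\subsection{The averaging estimate}\label{subsec:average}

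We begin by encoding what $K$ controls near each point of $\dd$ in a norm on $\hh_\cc$.

\begin{definition}
A \emph{test pair} is a pair $(v,\lambda)=(\psi^{-1}(z),\xi\circ\phi_I)$, where $(z,I)\in K^*$ and $\xi$ is a complex linear functional on $(\hh,I)$ of norm at most $1$. Let $e_1,\ldots,e_4$ be the coordinate functionals of $\hh_\cc\simeq\cc^4$. For $\theta\in\rr$ and $y>0$, the set $\Lambda(\theta,y)$ consists of:
\begin{itemize}
\item all $\lambda$ such that $(v,\lambda)$ is a test pair for some $v\in S(\theta,y)$;
\item all $\tau e_n$ with $n\in\{1,\ldots,4\}$ and $0\leq\tau\leq\min\{y,1\}^N$.
\end{itemize}
We set
\[\Vert x\Vert_{\theta,y}:=\max_{\lambda\in\Lambda(\theta,y)}|\lambda(x)|\,,\qquad V(\theta,y):=\max_{\lambda_1,\ldots,\lambda_4\in\Lambda(\theta,y)}|\det(\lambda_1,\ldots,\lambda_4)|\,.\]
When $w=(1-y)e^{\ui\theta}\in\dd$, we also write $\Lambda(w)$ and $\Vert x\Vert_w$.
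\end{definition}

The sets $\Lambda(\theta,y)$ are compact, increase with $y$ and depend upper semicontinuously on $(\theta,y)$. Thus, all functions considered below are Borel. Moreover,
\begin{equation}\label{eq:V}
\min\{y,1\}^{4N}\leq V(\theta,y)\leq4\,.
\end{equation}
We can fix $A>1$ such that $\rho(w,w')\leq3R$ implies $y/A\leq y'\leq Ay$ and $\Lambda(\theta,y)\subseteq\Lambda(\theta',Ay')$, where $(\theta,y)$ and $(\theta',y')$ are the coordinates of $w$ and $w'$.

We can also fix $M>\Vert f\Vert_K$ with the following property: for all $w\in\dd$ and $\lambda\in\Lambda(w)$, the inequality $|\lambda\circ\Phi|\leq M$ holds in some hyperbolic disk of radius $\varepsilon$ within $\Delta(w,R)$. For test pairs this follows from Lemmas~\ref{lem:curve} and~\ref{lem:geodesic}, and for the functionals $\tau e_n$ from Assumption~\ref{ass:f}. Finally, we define the nonnegative, locally bounded functions
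\[u(w):=\log^+\frac{\Vert\Phi(w)\Vert_w}{M}\,,\qquad\delta(w):=\log\frac{4V(\theta,Ay)}{V(\theta,y)}\,,\qquad g:=u+\delta\,.\]

\begin{lemma}\label{lem:contraction}
For all $w\in\dd$, we have $u(w)\leq(1-\eta)\M g(w)$. Moreover, $|\lambda\circ\Phi|\leq M\exp(C\M g(w))$ in $\Delta(w,R)$ for all $\lambda\in\Lambda(w)$.
\end{lemma}

\begin{proof}
Let $\lambda\in\Lambda(w)$ and $w'\in\Delta(w,3R)$, so that $\lambda\in\Lambda(\theta',Ay')$. Choose $\lambda_1,\ldots,\lambda_4\in\Lambda(w')$ realizing $V(\theta',y')$. By Cramer's rule, $\lambda$ is a linear combination of the $\lambda_n$'s with coefficients of modulus at most $V(\theta',Ay')/V(\theta',y')$. Hence $|\lambda(x)|\leq e^{\delta(w')}\Vert x\Vert_{w'}$ for all $x\in\hh_\cc$.

It follows that the subharmonic function $u_\lambda:=\log^+(|\lambda\circ\Phi|/M)$ is at most $g$ in $\Delta(w,3R)$. By the choice of $M$, it vanishes in a disk of radius $\varepsilon$ within $\Delta(w,R)$. Both claims follow from point {\it 2.} of Lemma~\ref{lem:disk}, because $u(w)=\max_\lambda u_\lambda(w)$.
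\end{proof}

The function $g$ is only known to be $O(\log(2/y))$ pointwise. The factor $1-\eta$ makes it bounded on average. For $a\in\dd$, let $\Gamma_a(w):=\log\left|\frac{1-\bar aw}{w-a}\right|$ be the Green function. Near $\partial\dd$, the measure $\Gamma_a\,d\sigma$ is asymptotic to $\Pi_a(\theta)\,d\theta\,dy/y$, where $\Pi_a(\theta):=(1-|a|^2)|e^{\ui\theta}-a|^{-2}$. Constants $C$ will never depend on $a$, and $O_a(1)$ will denote quantities bounded for each fixed $a$.

\begin{proposition}\label{prop:average}
For all $a\in\dd$ and $t\in(0,1/2)$,
\[\int_{\{y\geq t\}}g\,\Gamma_a\,d\sigma\leq C\log(1/t)+O_a(1)\,.\]
\end{proposition}

\begin{proof}
There exists $y_a>0$ such that $\Gamma_a\,d\sigma\leq2\Pi_a\,d\theta\,dy/y$ for $y\leq y_a$, and the integral of $\Pi_a$ is $2\pi$. Along each radius, the integral of $\delta$ telescopes:
\[\int_t^1\delta\,\frac{dy}y=\log4\,\log\frac1t+\int_1^A\log V(\theta,y)\,\frac{dy}y-\int_t^{At}\log V(\theta,y)\,\frac{dy}y\leq C\log\frac1t\,,\]
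by~\eqref{eq:V}. Together with $u\leq C\log(2/y)$, this gives
\begin{equation}\label{eq:errors}
\int_{\{y\geq t/A\}}\delta\,\Gamma_a\,d\sigma+\int_{\{t/A\leq y<t\}}u\,\Gamma_a\,d\sigma\leq C\log(1/t)+O_a(1)\,.
\end{equation}
The operator $\M$ is symmetric with respect to $\sigma$, and $\M\Gamma_a\leq\Gamma_a$ because $\Gamma_a$ is superharmonic. Therefore, Lemma~\ref{lem:contraction} implies
\[\int_{\{y\geq t\}}u\,\Gamma_a\,d\sigma\leq(1-\eta)\int_{\{y\geq t/A\}}(u+\delta)\,\Gamma_a\,d\sigma\,.\]
The left-hand side is finite. After absorbing, we find that $\eta$ times the left-hand side is bounded by the left-hand side of~\eqref{eq:errors}. The thesis follows.
\end{proof}

\subsection{Construction of the multipliers}\label{subsec:multipliers}

For $t\in(0,1/2)$, we define
\[H_t(v):=\int_{\{y(w)\geq t/A\}}\Big(\frac t{y(w)}\Big)^{1/2}g(w)\,\frac{1+\bar wv}{1-\bar wv}\,y(w)\,d\sigma(w)\,.\]
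This function is holomorphic in a neighborhood of $\overline\dd$ and has positive real part in $\overline\dd$. For $v\in\overline\dd$, we write $v_t:=(1-t)v$ and remark that $y(v_t)\geq t$ and $v\in S(v_t)$.

\begin{lemma}\label{lem:H}
\begin{enumerate}
\item For all $v\in\overline\dd$, we have $(t/y(v_t))^{1/2}\M g(v_t)\leq C\re H_t(v)$.
\item For all $a\in\dd$, we have $\liminf_{t\to0}\re H_t(a)\leq C$.
\end{enumerate}
\end{lemma}

\begin{proof}
\begin{enumerate}
\item Set $Y:=y(v_t)$. For $w\in\Delta(v_t,3R)$, we have $t/A\leq Y/A\leq y(w)\leq AY$ and $|1-\bar wv|\leq|1-\bar wv_t|+t\leq CY$. Hence
\[y(w)\re\frac{1+\bar wv}{1-\bar wv}=y(w)\frac{1-|wv|^2}{|1-\bar wv|^2}\geq\frac1C\,.\]
It suffices to restrict the integral defining $\re H_t(v)$ to $\Delta(v_t,3R)$.
\item For $|w|\geq|a|$,
\[y(w)\re\frac{1+\bar wa}{1-\bar wa}\leq2\,\frac{(1-|w|^2)(1-|a|^2)}{|1-\bar wa|^2}\leq4\Gamma_a(w)\,.\]
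The region $|w|<|a|$ contributes $t^{1/2}O_a(1)$ to $H_t(a)$. Since $\int_0^{Ay}(t/y)^{1/2}dt/t=2\sqrt A$, Fubini's theorem and Proposition~\ref{prop:average} give
\[\int_\tau^{1/2}\re H_t(a)\,\frac{dt}t\leq8\sqrt A\int_{\{y\geq\tau/A\}}g\,\Gamma_a\,d\sigma+O_a(1)\leq C\log\frac1\tau+O_a(1)\,.\]
We conclude by dividing by $\log(1/\tau)$ and letting $\tau\to0$.\qedhere
\end{enumerate}
\end{proof}

We can now state the key result of this section. Let $A(\dd)$ denote the disk algebra.

\begin{theorem}[Damped dilations]\label{thm:damping}
There exist $c_0>0$ and zero-free functions $h_t\in A(\dd)$, with $|h_t|\leq1$, such that:
\begin{enumerate}
\item $\limsup_{t\to0}|h_t(a)|>c_0$ for every $a\in\dd$;
\item as $t\to0$, the quantity $|h_t(v)|\,|\phi_I(\Phi(v_t))-f(z_I)|$, where $v=\psi^{-1}(z)$, tends to $0$ uniformly for $(z,I)\in K^*$.
\end{enumerate}
\end{theorem}

\begin{proof}
We set $h_t:=\exp(-BH_t)$, for a large constant $B$ chosen below. Property {\it 1.} follows from Lemma~\ref{lem:H}.

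To prove property {\it 2.}, take $(z,I)\in K^*$, a shadow curve $\beta$ of $(z,I)$ and a functional $\xi$ on $(\hh,I)$ of norm at most $1$. Set
\[\lambda:=\xi\circ\phi_I,\quad U:=\frac{\lambda\circ\Phi-\xi(f(z_I))}{2M},\quad Y:=y(v_t),\quad m:=\M g(v_t)\,.\]
We must show that $|h_t(v)U(v_t)|\to0$ uniformly in $z,I,\xi$. Fix a small $y_0>0$. If $Y\geq y_0$ and $t\leq y_0/2$, then $|v|\leq1-y_0/2$ and $U(v)=0$. In this range, $U(v_t)\to0$ uniformly because $\Phi$ is uniformly continuous on compact subsets of $\dd$.

Assume $Y<y_0$ from now on. Since $\lambda\in\Lambda(v_t)$, Lemma~\ref{lem:contraction} gives $\log|U|\leq Cm$ in $\Delta(v_t,R)$. Moreover, $d\circ\psi$ is uniformly small in $\Delta(v_t,R)$ when $y_0$ is small. By Lemmas~\ref{lem:curve} and~\ref{lem:geodesic} and by the inequality $cs\leq d(\beta(s))$, there exists $\epsilon_0=\epsilon_0(y_0)<1$, tending to $0$ with $y_0$, such that $|U|\leq\epsilon_0$ both in a disk of radius $\varepsilon$ within $\Delta(v_t,R)$ and on the part of the curve $\psi^{-1}\circ\beta$ lying in $\Delta(v_t,R)$. We separate two cases, according to a small absolute constant $\kappa\in(0,1/8)$.
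\begin{itemize}
\item Suppose $t<\kappa Y$. Then $1-|v|\geq Y/2$, whence $\rho(v,v_t)\leq4t/Y<1/2$ and $\Delta(v,1)\subseteq\Delta(v_t,R)$. The curve $\psi^{-1}\circ\beta$ starts at $v$ and ends at $0$, which is outside $\Delta(v,1)$ for small $y_0$. By Beurling's estimate, the harmonic measure of $\partial\Delta(v,1)$ at $v_t$, in the complement of the curve, is at most an absolute multiple of $(t/Y)^{1/2}$. We choose $\kappa$ so that this bound is at most $1/2$. Then
\[\log|U(v_t)|\leq\tfrac12\log\epsilon_0+C(t/Y)^{1/2}m\,.\]
This is also true if $v_t$ lies on the curve.
\item Suppose $t\geq\kappa Y$. By point {\it 1.} of Lemma~\ref{lem:disk},
\[\log|U(v_t)|\leq\vartheta\log\epsilon_0+Cm\leq\vartheta\log\epsilon_0+C\kappa^{-1/2}(t/Y)^{1/2}m\,.\]
\end{itemize}
By Lemma~\ref{lem:H}, we can choose $B$, independently of $y_0$, so that in both cases the last term is at most $B\re H_t(v)$. Thus $|h_t(v)U(v_t)|\leq\epsilon_0^{\min\{\vartheta,1/2\}}$. Letting first $t\to0$ and then $y_0\to0$ completes the proof.
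\end{proof}

\section{Approximation theorem and Mergelyan theorem for hinged domains}\label{sec:main}

\subsection{The closure of the polynomials}

All the ingredients for our main result are now in place.

\begin{theorem}[Approximation on John domains]\label{thm:main}
Let $\OO\subset\hh$ be a John domain meeting $\rr$, let $K:=\overline\OO$ and let $f:K\to\hh$ be continuous. The following properties are equivalent.
\begin{enumerate}
\item $f$ is a uniform limit of polynomials on $K$.
\item $f_{|_\OO}$ extends to a slice regular $\widehat f:\inte\widehat K\to\hh$ such that $|\widehat f(q)|\dist(q,\partial\widehat K)$ is bounded.
\item $f_{|_\OO}$ extends to a slice regular $\widehat f:\inte\widehat K\to\hh$ such that $|\widehat f(q)|\dist(q,\partial\widehat K)^n$ is bounded for some $n\in\nn$.
\end{enumerate}
If $\hh\setminus\widetilde K$ is connected, they are also equivalent to the next property.
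\begin{enumerate}
\item[4.] $f_{|_\OO}$ extends to a slice regular function on $\inte\widetilde K$.
\end{enumerate}
\end{theorem}

\begin{proof}
By Lemma~\ref{lem:jordan}, $\inte\widehat K=\OO_G$ is a symmetric slice domain. Theorem~\ref{thm:stem} allows us to work with holomorphic stem functions on $G$.

If polynomials converge to $f$ on $K$, then Proposition~\ref{prop:polynomial}, applied to their differences, shows that their stem functions converge locally uniformly in $G$. The limit $F$ is a holomorphic stem function, $d|F|$ is bounded and $\I(F)=f$ in $\OO$. Thus {\it 1.} implies {\it 2.}, which implies {\it 3.} When $\hh\setminus\widetilde K$ is connected, {\it 3.} implies {\it 4.} and {\it 4.} implies {\it 2.} by Proposition~\ref{prop:automatic}.

We are left with proving that {\it 3.} implies {\it 1.}, so we work under Assumption~\ref{ass:f}. Let $\mathcal B$ be the space of continuous functions $K^*\to\hh$. It is a complex Banach space if $\ui$ acts at $(z,I)$ as left multiplication by $I$. We set $f^*(z,I):=f(z_I)$ and, for continuous $P:X\to\hh_\cc$, we set $P^*(z,I):=\phi_I(P(z))$. Functions on $\overline\dd$ are identified with functions on $X$ through $\psi$.

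It suffices to approximate $f^*$ by $P^*$, where $P$ is a polynomial with coefficients in $\hh_\cc$. Indeed, the involution $(z,I)\mapsto(\bar z,-I)$ of $K^*$ preserves $z_I$. Hence $\overline{P(\bar z)}$ approximates $f^*$ as well as $P$ does, and the average of the two polynomials has coefficients in $\hh$.

Let $\ell$ be a continuous linear functional on $\mathcal B$ that vanishes on all such $P^*$. By the Hahn--Banach theorem, we have to show that $\ell(f^*)=0$. By the complex Mergelyan theorem, $\ell(P^*)=0$ whenever $P$ has components in $A(\dd)$. We proceed in two steps.

\emph{Step 1: there exists $k\in L^1(\partial\dd)$ such that $\ell(\chi f^*)=\int_{\partial\dd}\chi k\,d\theta$ for all $\chi\in A(\dd)$.}

The Riesz representation theorem provides a finite positive measure $\mu$ on $K^*$ and a bounded Borel field of complex linear functionals $\xi_{z,I}$ on $(\hh,I)$ such that $\ell(e)=\int\xi_{z,I}(e(z,I))\,d\mu$ for $e\in\mathcal B$. Let $\mu_0$ be the image of $\mu$ under $(z,I)\mapsto\psi^{-1}(z)$ and let $\mu=\int\mu_v\,d\mu_0(v)$ be the corresponding disintegration. Set
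\[\lambda_v:=\int\xi_{z,I}\circ\phi_I\,d\mu_v\,,\qquad b(v):=\int\xi_{z,I}(f(z_I))\,d\mu_v\,.\]
By Lemma~\ref{lem:affine}, $b(v)=\lambda_v(x)$ for some $x\in\hh_\cc$ depending on $v$. In particular, $b(v)=0$ whenever $\lambda_v=0$.

Each component of the vector measure $\lambda_v\,d\mu_0$ annihilates $A(\dd)$. We sweep its part in $\dd$ to $\partial\dd$ by means of the Poisson kernel; this adds an absolutely continuous measure to its part on $\partial\dd$. By the F.~and M.~Riesz theorem, the sum is absolutely continuous. Hence $\lambda_v$ vanishes almost everywhere with respect to the singular part of $\mu_0$ on $\partial\dd$, and so does $b$. Sweeping $b\,d\mu_0$ therefore produces the desired measure $k\,d\theta$.

\emph{Step 2: the function $k$ belongs to $H^1$ and has mean value $0$.}

Let $h_t$ be as in Theorem~\ref{thm:damping} and set $\Phi_t(v):=\Phi(v_t)$. For $\chi\in A(\dd)$, we have $\ell(\chi h_t\Phi_t^*)=0$, whence
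\[\int_{\partial\dd}\chi h_tk\,d\theta=\ell\big(\chi h_t(f^*-\Phi_t^*)\big)\to0\qquad\text{as }t\to0\,.\]
Fix $a\in\dd$ and choose $t_n\to0$ with $|h_{t_n}(a)|\geq c_0$. A subsequence of $h_{t_n}$ converges, weak-$*$ on $\partial\dd$ and locally uniformly in $\dd$, to some $h^a\in H^\infty$ with $|h^a|\leq1$ and $|h^a(a)|\geq c_0$. By Hurwitz's theorem, $h^a$ has no zeros. Since $h^ak$ annihilates $A(\dd)$, it is the boundary function of some $\Psi^a\in H^1$ with $\Psi^a(0)=0$.

For $a,a'\in\dd$, the $H^1$ functions $h^{a'}\Psi^a$ and $h^a\Psi^{a'}$ have the same boundary values, so they coincide. Thus the holomorphic function $\Psi:=\Psi^a/h^a$ does not depend on $a$. For every $a\in\dd$,
\[|\Psi(a)|\leq\frac{|\Psi^a(a)|}{c_0}\leq\frac1{2\pi c_0}\int_{\partial\dd}\Pi_a\,|k|\,d\theta\,.\]
Having a harmonic majorant, $\Psi$ belongs to $H^1$. Its boundary function is $k$, because $h^a\neq0$ almost everywhere on $\partial\dd$. We conclude that $\ell(f^*)=\int_{\partial\dd}k\,d\theta=2\pi\Psi(0)=0$, as desired.
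\end{proof}

\subsection{The Mergelyan property}

Theorem~\ref{thm:main} tells us exactly when the polynomials are dense in $\A(K)$.

\begin{corollary}\label{cor:criterion}
Let $\OO\subset\hh$ be a John domain meeting $\rr$ and let $K:=\overline\OO$. Then $\PP(K)=\A(K)$ if, and only if, $\hh\setminus\widetilde K$ is connected and $f_{|_\OO}$ extends slice regularly to $\inte\widetilde K$ for every $f\in\A(K)$.
\end{corollary}

\begin{proof}
In view of Theorem~\ref{thm:main}, we only need to show that $\PP(K)\neq\A(K)$ if there exists $\zeta\in X\setminus E$. The real polynomial $Q(z):=(z-\zeta)(z-\bar\zeta)$ has no zeros in $E$, so $1/Q$ induces some $f\in\A(K)$. If $f$ belonged to $\PP(K)$, then $1/Q$ would extend holomorphically from $D$ to the connected open set $G$. This is impossible because $\zeta\in G$.
\end{proof}

On hinged domains, the extension condition can be replaced by a geometric one.

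\begin{corollary}[Mergelyan theorem for hinged domains]\label{cor:hinged}
Let $\OO\subset\hh$ be a hinged John domain and let $K:=\overline\OO$. Assume $\widetilde\OO=\inte\widetilde K$. Then $\PP(K)=\A(K)$ if, and only if, $\hh\setminus\widetilde K$ is connected. In particular, $\PP(K)=\A(K)$ for every hinged John domain whose shadow is a Jordan domain.
\end{corollary}

\begin{proof}
By Theorem~\ref{thm:hinged}, $f_{|_\OO}$ extends to $\widetilde\OO=\inte\widetilde K$ for all $f\in\A(K)$, so Corollary~\ref{cor:criterion} applies. If the shadow $D$ is a Jordan domain, then $D=\inte E$ and $\cc\setminus E$ is connected.
\end{proof}

\section{Examples}\label{sec:examples}

In this section we identify $\cc$ with $\cc_i$. A holomorphic function $\varphi:D\to\cc_i$, on a domain $D$ that meets $\rr$ and is preserved by conjugation, extends slice regularly to $\OO_D$ through the formula
\begin{equation}\label{eq:extension}
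f(z_I)=\varphi(z)+\tfrac12(1+Ii)\big(\varphi(\bar z)-\varphi(z)\big)\,,
\end{equation}
see~\cite{extension}. The same formula holds for any polynomial, with $\varphi$ replaced by its restriction to $\cc_i$. We remark that $|1+Ii|=|I-i|$.

Our first example shows that the extension in Theorem~\ref{thm:main} may be unbounded, even for a Euclidean ball.

\begin{example}\label{ex:unbounded}
Let $\OO:=B(i/2,1)$, whose shadow is the Jordan domain $D=B(i/2,1)\cup B(-i/2,1)\subset\cc_i$. Let $f$ be given by~\eqref{eq:extension} with $\varphi(z):=(3/2-iz)^{-1/4}$. If $z=\alpha+\beta i$ with $\beta\geq0$ and $z_I\in K$, then
\[\tfrac12\beta|I-i|^2\leq1-|z-i/2|^2\leq2|z-3i/2|\,.\]
Since $|\varphi(\bar z)|=|z-3i/2|^{-1/4}$, the function $f$ extends continuously to $K$. By Theorem~\ref{thm:main}, it belongs to $\PP(K)$. However, $f$ is unbounded in $\widetilde\OO$ near $-3i/2$.
\end{example}

Our second example shows that the John condition cannot be removed from Corollary~\ref{cor:hinged}, nor from the implication from {\it 4.} to {\it 1.} in Theorem~\ref{thm:main}.

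\begin{example}\label{ex:counter}
For $z$ in the closed upper half of the unit disk, set
\[\mu(z):=6\,|z-i|\,\Big|\exp\Big(-\frac{i+z}{i-z}\Big)\Big|=6\,|z-i|\exp\Big(-\frac{1-|z|^2}{|z-i|^2}\Big)\,,\qquad\mu(i):=0\,.\]
The function $\mu$ is continuous. It equals $6|z-i|$ on the unit circle and is at least $6/e>2$ on $[-1,1]$. We define the open set
\[\OO:=\big\{z_I\ \big|\ |z|<1,\ z\text{ in the closed upper half-plane},\ I\in\s,\ |I-i|<\mu(z)\big\}\]
and let $K$ be its closure. Clearly, $\widetilde\OO=B(0,1)$. We make the following remarks.
\begin{itemize}
\item $\OO$ is a hinged slice domain. Indeed, fix $r\in[0,2]$ and suppose a component $W$ of $\{\mu>r\}$ in the half-disk had no real points. By the maximum modulus principle, its closure would include a point $\zeta$ of the unit circle with $\mu(\zeta)>r$. Since $\mu$ increases along the arc from $\zeta$ to the nearer of $\pm1$, the set $W$ would include a collar of this arc and would reach the real axis, a contradiction. Thus each slice of $\OO$ is connected. Each sphere $\alpha+\beta\s$ meets $\OO$ in a connected set, so Theorem~\ref{thm:hinged} applies.
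\item Let $f$ be given by~\eqref{eq:extension} with $\varphi(z):=\exp\frac{i-z}{i+z}$. Then $f$ is slice regular in $B(0,1)$ and belongs to $\A(K)$. Indeed, continuity on $K$ is only in question at $i$, which is the only point of $K\cap\s$. For $z_I\in K$ with $z$ in the upper half-plane, we have $|I-i||\varphi(\bar z)|\leq\mu(z)|\varphi(\bar z)|=6|z-i|$. Hence $f(z_I)\to\varphi(i)$ as $z\to i$.
\item $f\notin\PP(K)$. To see this, take a polynomial $p$ and a point $z\neq i$ of the upper unit half-circle. Both $z$ and $z_I$ belong to $K$ if $|I-i|=|z-i|$. Formula~\eqref{eq:extension} gives $|z-i||p(\bar z)-p(z)|\leq4\Vert p\Vert_K$. It follows that
\[|(\zeta+i)p(\zeta)|\leq6\Vert p\Vert_K\]
on the whole unit circle of $\cc_i$, whence in the unit disk. If polynomials converged to $f$ on $K$, then their products with $\zeta+i$ would converge uniformly in this disk. The limit would be a bounded holomorphic function, equal to $(\zeta+i)\varphi(\zeta)$ on $(-1,1)$ and therefore everywhere. This is impossible, because $\varphi(-ri)=\exp\frac{1+r}{1-r}$ for $r\in(0,1)$.
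\end{itemize}
\end{example}

\end{document}
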